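\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A vacuum black string whose horizon pinches off in infinite affine parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the five-dimensional vacuum Einstein equations have a smooth black string solution whose event horizon pinches off in infinite affine parameter $\lambda$. The string is uniform, and far from it the spacetime approaches flat space with a linearly expanding circle. The horizon radius decays as $(\ln\lambda)^{-1/3}$, the expansion and shear have one of the tails proposed by Garfinkle, Lehner and Pretorius, and unbounded curvature is visible from a complete null infinity. We also show that no $SO(3)$ symmetric string, uniform or not, can shrink faster than $\lambda^{-(\sqrt6-2)/4}$.
\end{abstract}
\maketitle

\section{Introduction}

A black string that is long compared with its radius is unstable. This was discovered by Gregory and Laflamme \cite{GL} (see \cite{Coll} for a proof), who suggested that the horizon would pinch off. Horowitz and Maeda (HM) \cite{HM} then proved that, as long as the expansion $\theta$ of the horizon is nonnegative, no sphere on it can shrink to zero size in finite affine parameter $\lambda$. They could not exclude a pinch off as $\lambda\to\infty$, but they gave reasons to doubt it. One is that if $\int\theta\,d\lambda$ is finite, the radius must decrease more slowly than any power of $\lambda$, and so slow an evolution might be expected to stop. Another is that a nearly uniform pinching string reduces to a four-dimensional black hole with a scalar field that diverges on the horizon.

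Garfinkle, Lehner and Pretorius (GLP) \cite{GLP} found that $\lambda$ reaches about $10^{21}$ in the simulation of \cite{Sim}, so that the natural time on the horizon is $s=\ln\lambda$. They argued that pinch off in infinite affine parameter is therefore plausible. They also noted that Raychaudhuri's equation allows $\lambda\theta$ to fall off as $s^{-2p}$, and that $1/2<p\le1$ gives a pinch off with finite $\int\theta\,d\lambda$. Marolf \cite{Marolf} observed that infinite $\lambda$ may correspond to finite advanced time. Lehner and Pretorius \cite{LP} later found a cascade of ever thinner strings, which was confirmed and followed further in \cite{FFGA} and has recently been studied with higher curvature corrections \cite{FKY}.

This evidence is strong, but it is numerical and rests on extrapolation from a few generations of the cascade. The results of HM and the tails of GLP concern only Raychaudhuri's equation along a generator. To our knowledge it has not been proved that the event horizon of any vacuum black string pinches off in infinite affine parameter, or that any of these tails occurs on such a horizon.

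In this paper we prove both. We construct a uniform black string that evolves from complete regular initial data and approaches, at large distance, the flat metric
\begin{equation}
-dt^2+dx^2+x^2d\Omega^2+t^2dz^2 ,
\label{flat}
\end{equation}
with $z$ periodic. Its horizon pinches off with the tail $p=1$. Note that the circle in (\ref{flat}) expands, and it is this stretching that thins the string. We do not determine the endpoint of the instability on a circle of fixed length. For that problem we obtain a sharpened form of the HM theorem.

Several ingredients come from earlier work. In four-dimensional terms our solution is a black hole in a Friedmann universe filled with a massless scalar field. Jacobson \cite{Jac} argued perturbatively that the scalar on such a horizon follows its cosmological value while the mass hardly changes, and Harada and Carr \cite{HC} found this numerically. Our approximate solution agrees near the horizon with Jacobson's test field. Boost invariant black branes with a negative cosmological constant have been studied by late time expansions \cite{JP}, and scalar field solutions were lifted to vacuum naked singularities in \cite{AZ}. Our variables are the time reverse of those of Christodoulou \cite{C86}. What is new is the global nonlinear construction and its consequence for the horizon.

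Section II sets up the problem, section III contains the results and their proofs, and section IV discusses what they imply for the unstable string.

\section{Methods}

We take the metric to be
\begin{equation}
ds^2=e^{-\psi}\left(-NG\,dv^2+2N\,dv\,dr+r^2d\Omega^2\right)+e^{2\psi}dz^2 ,
\end{equation}
where $\psi$, $N$ and $G$ depend on $v$ and $r$. The radius of the two-sphere is $\rho=re^{-\psi/2}$, the length of the circle is proportional to $\ell=e^\psi$, and the area of their product is proportional to $r^2$. The vacuum equations say that the four-metric in parentheses satisfies $R_{ab}=\frac32\nabla_a\psi\nabla_b\psi$ and $\Box\psi=0$. Ingoing radial light rays have constant $v$, and outgoing ones are tangent to
\begin{equation}
D=\partial_v+\tfrac12G\,\partial_r .
\end{equation}
With subscripts $v$ and $r$ denoting partial derivatives, define
\begin{equation}
X=(r\psi)_r,\qquad \beta=-r\psi_r=\psi-X,\qquad q=rD\psi,\qquad k=D\ln N .
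\end{equation}
The field equations are then
\begin{align}
N_r&=\frac{3N\beta^2}{4r},\qquad (rG)_r=N, \label{NG}\\
DX&=\tfrac12G_r(\psi-X), \label{wave}\\
rG_v&=rkG-\tfrac32q^2 . \label{con}
\end{align}
The angular Einstein equation follows from these by the Bianchi identity. Using $[\partial_r,D]=\frac12G_r\partial_r$, one finds from (\ref{NG}) and (\ref{wave}) alone that
\begin{gather}
q_r=\frac{G\beta}{2r},\qquad k_r=\frac{3}{8r^2}\left(4q\beta-N\beta^2\right), \label{qk}\\
DX_r+G_rX_r=\frac{\beta}{2r}\left(N_r-3G_r\right). \label{Xr}
\end{gather}
Equations (\ref{NG}) and (\ref{qk}) give $\partial_r(rG_v-rkG+\frac32q^2)=0$. Thus (\ref{con}), which is Raychaudhuri's equation, need only be imposed on the horizon. The five-dimensional affine parameter of an outgoing ray obeys
\begin{equation}
D\ln(D\lambda)=\kappa-D\psi,\qquad \kappa\equiv k+\tfrac12G_r ,
\label{affine}
\end{equation}
and along an ingoing ray $\int Ne^{-\psi}dr$ is affine.

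We will also need the curvature. Let $K_1=(1-|\nabla\rho|^2)/\rho^2$ and $K_2=-\nabla\rho\cdot\nabla\ell/(\rho\ell)$. Let $K_\pm=e_\pm^ae_\pm^b\nabla_a\nabla_b\ell/\ell$, where $e_+$ and $e_-$ are $D$ and $-\partial_r$ multiplied by $(e^\psi/N)^{1/2}$. Explicitly,
\begin{equation}
\begin{aligned}
\rho^2K_1&=1-\frac{(G-q)(2+\beta)}{2N}, &
\rho^2K_+&=\frac{r^2}{N}\left[D^2\psi+2(D\psi)^2-\kappa D\psi\right],\\
\rho^2K_2&=\frac{G\beta-2q(1+\beta)}{2N}, &
\rho^2K_-&=\frac{r^2}{N}\left[\psi_{rr}+2\psi_r^2-\psi_rN_r/N\right].
\end{aligned}
\label{K}
\end{equation}
In vacuum the $(v,r)$ plane has sectional curvature $K_1+2K_2$. On that plane $\nabla_a\nabla_b\ell/\ell$ and $\nabla_a\nabla_b\rho/\rho$ have traces $2K_2$ and $K_1+K_2$, and their trace-free parts are in the ratio $-2:1$. Hence every component of the Riemann tensor, in the frame formed by $e_\pm$ and unit vectors along the sphere and circle, is a linear combination of the four quantities $K$. In particular
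\begin{equation}
R^{abcd}R_{abcd}=12\left(K_1^2+2K_1K_2+3K_2^2+K_+K_-\right).
\label{kretsch}
\end{equation}

Next we put the flat metric (\ref{flat}) in this form, marking its quantities with a bar. Set $v=\frac23(t+x)^{3/2}$, $r=x\sqrt t$ and $\eta^2=t/(t+x)$. Then $\zeta\equiv r/v=\frac32\eta(1-\eta^2)$, and
\begin{equation}
\bar\psi=\frac23\ln\frac{3v}2+2\ln\eta,\qquad \bar N=\frac{2\eta^3}{3\eta^2-1},\qquad
\frac{\bar G}2=\frac{1+\eta^2}{4\eta}\equiv\Gamma(\zeta).
\end{equation}
On the branch with $\eta=1$ at $\zeta=0$, $\eta$ is analytic for $0\le\zeta<1/\sqrt3$. We use only $0\le\zeta\le0.55$. There $\bar N$ and $\bar G$ are $1+O(\zeta^2)$, and
\begin{equation}
\eta=1-\tfrac13\zeta+O(\zeta^2),\quad \bar\beta=\tfrac23\zeta+O(\zeta^2),\quad
\bar q=\tfrac13\zeta+O(\zeta^2),\quad v\bar X_r=-\tfrac43+O(\zeta).
\label{small}
\end{equation}
The function $\Gamma$ increases from $\Gamma(0)=1/2$, and
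\begin{equation}
\Gamma-\zeta=\frac{(2\eta^2-1)(3\eta^2-1)}{4\eta}.
\label{cone}
\end{equation}
This is positive for $\zeta<\zeta_*\equiv3\sqrt2/8\approx0.53$ and negative for $\zeta>\zeta_*$. The line $\zeta=\zeta_*$ is the light cone $x=t$, and on it $\Gamma'=1/3$.

Our strategy is to prescribe the horizon and solve outward from it. Let $H$ be the surface
\begin{equation}
r=h(v)\equiv1-\frac{2}{3v},\qquad v\ge v_0,
\end{equation}
with $v_0$ large. On $H$ we set $N=1$, $G=2h'$ and $\psi=f(v)$, so that $H$ is an outgoing null surface with $\kappa=(1-2h')/(2h)$. Equation (\ref{con}) holds on $H$ if
\begin{equation}
f'=\left[\frac{4}{3h}\left(\kappa h'-h''\right)\right]^{1/2}=\frac2{3v}+\frac{16}{9v^2}+O(v^{-3}),
\end{equation}
which is analytic in $1/v$. We choose the constant of integration so that
\begin{equation}
f=\frac23\ln\frac{3v}2-\frac{16}{9v}+O(v^{-2}).
\label{f}
\end{equation}
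The spheres on $H$ thus shrink to zero. The work lies in showing that $H$ is the event horizon of a regular spacetime that is flat at infinity.

Let $\Sigma$ be the line $r=h(v_0)+\zeta_1(v-v_0)$, $v\ge v_0$, where $\zeta_*<\zeta_1\le0.55$. Let $M$ be the closed wedge between $H$ and $\Sigma$, in which $0<\zeta<\zeta_1$. As an approximate solution in $M$ we take
\begin{equation}
\psi_0=\bar\psi-\frac2{3v}\left(\ln r+\frac53\right),\qquad N_0=\bar N,\qquad G_0=\bar G-\frac1r .
\end{equation}
We define $D_0$, $X_0$, $q_0$ and $\beta_0=\bar\beta+2/(3v)$ from these, and complete the data by requiring $X=X_0$ on $\Sigma$. Note that $(rG_0)_r=N_0$, and that $\psi_0=f+O(v^{-2})$ on $H$. The error in (\ref{wave}) is
\begin{equation}
E\equiv D_0X_0-\tfrac12G_{0r}\beta_0
=\frac{2}{3v^2}\left(\ln r+\frac83\right)-\frac{\bar G_r}{3v}-\frac{\bar X_r}{2r}-\frac{\bar G}{3vr}-\frac{\bar\beta}{2r^2}.
\end{equation}
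By (\ref{small}) the parts of order $1/(vr)$ in the last three terms cancel. Therefore $E=O(r^\epsilon/v^2)$, where from now on $\epsilon$ is any fixed number with $0<\epsilon\le1/10$.

Finally, we measure deviations from the approximate solution with the weights
\begin{equation}
V=r^{1+\epsilon}v^{\epsilon-2}e^{\Lambda\zeta},\qquad W=(v/\omega)^{1-\epsilon}\,V,\qquad
\omega=\left[(r-\zeta_*v)^2+v^{2/3}\right]^{1/2}.
\end{equation}
The factor involving $\omega$ makes room for outgoing radiation near the light cone. The parameters $\Lambda>0$, $\zeta_1$ and $v_0$ will be chosen in that order. Until then, $C$ and the constants implied by $O$ depend only on $\epsilon$, and $o(1)$ denotes a quantity that tends to zero uniformly in $M$ as $v_0\to\infty$ at fixed $\Lambda$. Since $v^{1/3}\le\omega\le v$, we have $V\le W=\zeta\,o(1)$. Since $\omega\ge v|\zeta-\zeta_*|$ and $r^\epsilon e^{\Lambda\zeta}$ increases with $r$, we also have, at fixed $v$,
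\begin{equation}
\int_h^r W\,\frac{dr'}{r'}\le r^\epsilon v^{\epsilon-1}e^{\Lambda\zeta}\int_0^\zeta|\zeta'-\zeta_*|^{\epsilon-1}d\zeta'\le CV .
\label{int}
\end{equation}

\section{Results}

Our main result is that $\zeta_1$ and $v_0$ can be chosen so that the following statements hold.

(a) Equations (\ref{NG})--(\ref{con}) with the above data have a smooth solution on all of $M$. The surface $\Sigma$ is spacelike, and the data induced on it extend to smooth, complete vacuum initial data on $\mathbb R^3\times S^1$.

(b) Every outgoing radial light ray in $M\setminus H$ is future complete and reaches $\rho=\infty$. Future null infinity is complete, and $H$ is the event horizon.

(c) Along $\Sigma$ and along each of these rays, $\psi$, $N$ and $G$ differ from their flat values by $O(\rho^{-3/2+3\epsilon})$. The frame components of the Riemann tensor are $O(\rho^{-7/2+3\epsilon})$ along $\Sigma$ and $O(\rho^{-3/2+3\epsilon})$ along each ray.

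(d) The generators of $H$ are future complete. Following GLP, let $s=\ln\lambda$, $\tilde\theta=\lambda\theta$, $\tilde\sigma_{ab}=\lambda\sigma_{ab}$, $\tilde A=2\,d\ln\rho/ds$ and $\tilde B=-d\ln\ell/ds$. Then, up to factors $1+O(s^{-1}\ln s)$,
\begin{equation}
\rho\simeq(3s)^{-1/3},\qquad \tilde A\simeq\tilde B\simeq-\frac2{3s},\qquad
\tilde\theta\simeq\tilde\sigma^{ab}\tilde\sigma_{ab}\simeq\frac2{3s^2},\qquad
R^{abcd}R_{abcd}\simeq12\,(3s)^{4/3}.
\label{main}
\end{equation}

We prove (a) by a fixed point argument. Let $\mathcal S$ be the set of continuous functions $X$ on $M$ with $|X-X_0|\le W$. Given $X\in\mathcal S$, find $\psi$, $N$ and $G$ by integrating $(r\psi)_r=X$ and (\ref{NG}) outward from $H$. Write $\delta\psi=\psi-\psi_0$, and similarly for other quantities. Then by (\ref{int})
\begin{equation}
|\delta\psi|\le\frac C{v^2}+\frac1r\int_h^rW\,dr'\le CV,\qquad |\delta\beta|\le CW .
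\label{dpsi}
\end{equation}
It follows that $|\beta|\le C\zeta$ and $|\beta^2-\bar\beta^2|\le C\zeta(v^{-1}+W)$. On $H$ we have $\delta N=O(v^{-2})$ and $\delta G=O(v^{-1})$. Integrating (\ref{NG}), and using $r\,\delta G_r=\delta N-\delta G$, we therefore get
\begin{equation}
|\delta N|\le CV,\qquad |\delta G|+r|\delta G_r|\le C\left(V+\frac1{rv}\right).
\label{dG}
\end{equation}
In particular
\begin{equation}
\frac G2=\Gamma-\frac1{2r}+o(1),\qquad \frac{rG_r}2=\frac1{2r}+\zeta\Gamma'+o(1).
\label{Gapprox}
\end{equation}
Since $\Gamma(\zeta_1)<\zeta_1$, the difference $\zeta_1-G/2$ is bounded below by a positive constant when $v_0$ is large. Hence $\Sigma$ is spacelike and the integral curves of $D$ enter $M$ transversally through it. They cannot cross $H$, which is one of them. So every point of $M$ lies on a unique such curve starting on $\Sigma$.

We may thus define $\hat X$ by solving the linear equation $D\hat X=\frac12G_r(\psi-\hat X)$ with $\hat X=X_0$ on $\Sigma$. The function $U=\hat X-X_0$ obeys
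\begin{equation}
DU=\tfrac12G_r(\delta\psi-U)+F,\qquad
F=\tfrac12\left(\beta_0\,\delta G_r-X_{0r}\,\delta G\right)-E=O\!\left(\frac Vv+\frac{r^\epsilon}{v^2}\right).
\label{U}
\end{equation}
The central step is to show that $\hat X\in\mathcal S$. For this it is enough that
\begin{equation}
P\equiv\frac rW\left(DW+\tfrac12G_rW-\tfrac12|G_r\,\delta\psi|-|F|\right)>0
\label{P}
\end{equation}
throughout $M$. Indeed, $U$ vanishes on $\Sigma$. At the first point of a ray where $|U|=W$ we would have $D|U|\ge DW$, whereas (\ref{U}) and (\ref{P}) give $D|U|<DW$.

To bound $P$, let $\xi=|\zeta-\zeta_*|$, so that $V/W=\xi^{1-\epsilon}+o(1)$ and $\Gamma'=\frac13+O(\xi)$. For $\zeta\le\zeta_*$ the weight $W$ increases with $r$, and the first inequality of (\ref{dpsi}) gives $|\delta\psi|/W\le1-1/r+o(1)$. For $\zeta\ge\zeta_*$ we have $1/r=o(1)$ and $|\delta\psi|/W\le C$. In both cases $(1-|\delta\psi|/W)/(2r)\ge1/(2r^2)-o(1)$. By (\ref{dpsi}), (\ref{Gapprox}) and (\ref{U}), the last three terms of $P$ therefore add up to at least
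\begin{equation}
\frac1{2r^2}+\frac\zeta3-C\zeta\xi^{1-\epsilon}-o(1).
\end{equation}
The first term of $P$ is
\begin{equation}
rD\ln W=(1+\epsilon)\frac G2-\zeta+\Lambda\zeta\left(\frac G2-\zeta\right)-(1-\epsilon)\,rD\ln\omega .
\end{equation}
With $y=r-\zeta_*v$ we have $Dy=G/2-\Gamma(\zeta_*)=[\frac13+O(\xi)]\,y/v+O(r^{-1}+V)$. Since $\omega D\omega=yDy+\frac13v^{-1/3}$, this gives
\begin{equation}
rD\ln\omega=\frac\zeta3+O(\zeta\xi)+O\!\left(\frac{1+rV}{\omega}\right).
\end{equation}
The last term is $o(1)$ because $rV\le e^\Lambda v^{2\epsilon}$ and $\omega\ge v^{1/3}$. Collecting terms, we find a constant $C_1$, independent of $\Lambda$ and $\zeta_1$, such that
\begin{equation}
P\ge\frac\epsilon2+(1+\Lambda\zeta)(\Gamma-\zeta)+\left[\frac1{2r^2}-\frac{1+\epsilon}{2r}\right]-C_1\zeta\xi^{1-\epsilon}-o(1).
\end{equation}

The term in square brackets is at least $-(1+\epsilon)^2/8>-1/6$. As $\Gamma\ge1/2$, it follows that $P\ge1/6-o(1)$ for $\zeta\le\zeta_a\equiv1/(6+6C_1)$. For $\zeta\ge\zeta_a$ the term in square brackets is $o(1)$. Choose $\xi_0>0$ with $C_1\xi_0^{1-\epsilon}\le\epsilon/8$. By (\ref{cone}) we can next choose $\Lambda$ so that $\Lambda\zeta_a(\Gamma-\zeta)\ge C_1$ for $\zeta\le\zeta_*-\xi_0$. Then choose $\zeta_1\le\zeta_*+\xi_0$ so close to $\zeta_*$ that $(1+\Lambda)(\zeta-\Gamma)\le\epsilon/8$ for $\zeta_*\le\zeta\le\zeta_1$. With these choices $P\ge\epsilon/4-o(1)$ everywhere, and (\ref{P}) holds once $v_0$ is large. The parameters are now fixed, and constants may depend on them.

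The map $X\mapsto\hat X$ thus takes the closed convex set $\mathcal S$ to itself. It is continuous for uniform convergence on the triangles $M\cap\{v\le v_1\}$, by the continuous dependence of solutions of ordinary differential equations on their coefficients. On each triangle $\psi$, $\psi_r$, $G$, $G_r$ and $G_{rr}=(N_r-2G_r)/r$ are continuous and bounded uniformly over $\mathcal S$. Differentiating the equation for $\hat X$ in $r$, and using the transversality at $\Sigma$, then bounds $\hat X_r$, and the equation itself bounds $\hat X_v$. By the Arzel\`a--Ascoli theorem the image of $\mathcal S$ is relatively compact, so the Schauder--Tychonoff theorem gives a fixed point. If $X$ is $C^j$, the five functions just listed are $C^j$, and the same differentiation shows that $\hat X$ is $C^{j+1}$. The fixed point is therefore smooth. It solves (\ref{NG}) and (\ref{wave}), and hence also (\ref{con}). By (\ref{dpsi}), $e^\psi$ lies between two constant multiples of $v^{2/3}$, so $\Sigma$ has infinite length.

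It remains to fill in the ball $r\le h(v_0)$. Let $w=rG/N$, which is $r$ minus twice the four-dimensional Hawking mass, and let $\alpha=2q/G$ and $\chi=G/(2\zeta_1)$. Along $\Sigma$, equations (\ref{NG}) and (\ref{con}) give
\begin{equation}
1-\frac{dw}{dr}=\frac{3w}{4r}\left[\chi\alpha^2+(1-\chi)\beta^2\right],\qquad
r\frac{d\psi}{dr}=\chi\alpha-(1-\chi)\beta .
\label{fill}
\end{equation}
Conversely, any solution of (\ref{fill}) with $w>0$ and $0<\chi<1$ defines spherically symmetric initial data. Here $\chi$ fixes the boost of the slice relative to the surfaces of constant $r$. The first equation is one of the two constraints, and the other constraint determines the radial extrinsic curvature algebraically.

At $r=h(v_0)$ we have $0<w<r$ and $g\equiv(1-dw/dr)^{1/2}>0$. Extend $g$ smoothly inward so that it vanishes beyond a distance less than $w(h(v_0))$, and so that $\int_0^{h(v_0)}g^2dr=h(v_0)-w(h(v_0))$. Then $w=r-\int_0^rg^2dr'$ is positive for $r>0$ and equals $r$ near the center. Extend $\chi$ so that it equals $1/2$ near the center. Extend the direction of the vector $(\sqrt\chi\,\alpha,\sqrt{1-\chi}\,\beta)$ in any smooth way, and let (\ref{fill}) determine its length and $\psi$. Near $r=0$ these data are a static slice of flat spacetime, so they are regular on $\mathbb R^3\times S^1$. This proves (a). Since our solution is smooth up to $H$, local existence for the characteristic problem \cite{Rendall} continues it across $H$. Thus $M$ lies in the maximal development of these data, and $H$ is the boundary of the future of the ball.

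We now turn to (b). Since $N\ge1$, equation (\ref{NG}) gives $rG\ge2hh'+r-h$, and so
\begin{equation}
D(r-h)\ge\frac{1-2h'}{2r}\,(r-h).
\end{equation}
An outgoing ray with $r>h$ therefore has $r\to\infty$ and $\liminf\zeta\ge1/2$. With $o(1)$ now referring to $v\to\infty$ along the ray, $vD\zeta=\Gamma-\zeta+o(1)$, and (\ref{cone}) shows that $\zeta\to\zeta_*$. Hence $\rho$ grows like $v^{2/3}$, and
\begin{equation}
G_r=\frac{2/3+o(1)}{v},\qquad D\lambda\propto Ne^{-\psi}\exp\int\tfrac12G_r\,dv=v^{-1/3+o(1)} .
\label{ray}
\end{equation}
The ray is thus complete.

For the completeness of null infinity we use the criterion of \cite{C99}. One follows ingoing rays from a fixed outgoing ray, with their initial tangents parallel transported along it, and requires their affine lengths to tend to infinity. The transported tangent is $-(D\lambda)e^\psi N^{-1}\partial_r$, so the affine length up to $H$ is
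\begin{equation}
\frac1{D\lambda}\int_h^rNe^{-\psi}dr'=v^{2/3+o(1)}\to\infty .
\end{equation}
Every point of $M\setminus H$ can send a signal to this infinity, while no causal curve that starts on or inside $H$ can enter $M\setminus H$. So $H$ is the event horizon, and (b) is proved.

For (c), let $b=1-2\epsilon$, so that $V=O(v^{-b})$, and let $\Delta$ denote the deviation from the flat value. In the far region $\zeta\ge1/4$, $\rho$ is comparable to $v^{2/3}$, and (\ref{dpsi}) and (\ref{dG}) show that $\Delta\psi$, $\Delta N$, $\Delta G$ and $r\Delta G_r$ are $O(v^{-b})$. This is the first claim of (c).

To estimate the curvature we integrate outward from $H$ a few more times. The definition of $E$ gives $q_{0r}=G_0\beta_0/(2r)+E$. Comparing with (\ref{qk}), we have $\delta q_r=O(W/r)$. As $\delta q=O(v^{-2})$ on $H$, it follows that $\delta q=O(V)$. From this, the identity $r\psi_v=q+G\beta/2$ and the explicit form of $\psi_0$, we obtain throughout $M$
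\begin{equation}
\Delta q=O(v^{-1}+V),\qquad \Delta\beta=O(v^{-1}+W),\qquad \Delta\psi_v=O(W/r).
\end{equation}
The second equation of (\ref{qk}) now gives $\Delta k_r=O((v^{-1}+W)/(rv))$, and $\Delta k=O(v^{-2})$ on $H$. Hence $\Delta k=O(v^{-1-b})$, and then $\Delta G_v=O(v^{-1-b})$ by (\ref{con}), again throughout $M$. Next define
\begin{equation}
Z=q_v+\tfrac12G\psi_v=rD^2\psi+Gq/r .
\end{equation}
Differentiating the first equation of (\ref{qk}) in $v$ gives $2Z_r=G_r\psi_v-G_v\psi_r$. Subtracting the same identity for flat space, we get
\begin{align}
2\Delta Z_r&=\bar\psi_v\Delta G_r+G_r\Delta\psi_v-\psi_r\Delta G_v-\bar G_v\Delta\psi_r\nonumber\\
&=\frac{2}{3vr^2}+O\!\left(\frac W{r^3}+\frac W{rv}+\frac1{rv^2}+v^{-2-b}\right).
\end{align}
The error terms integrate to $O(v^{-1-b})$, by (\ref{int}) and the fact that $W\le CV$ for $\zeta\le1/4$. On $H$ we have $Z=O(v^{-2})$ and $\bar Z=1/(3v)+O(v^{-2})$. Therefore $\Delta Z=-1/(3vr)+O(v^{-1-b})$. The expressions (\ref{K}) vanish in flat space, so in the far region
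\begin{equation}
\rho^2K_+=O(v^{-b}),\qquad \rho^2K_1,\ \rho^2K_2=O(W).
\end{equation}

Only $K_-$ is left, for which we use $r\psi_{rr}=X_r-2\psi_r$. Far out on $\Sigma$ we have $W=O(v^{-b})$, because $\zeta\to\zeta_1>\zeta_*$. Since $U$ vanishes on $\Sigma$, $DU=(G/2-\zeta_1)U_r$ there, and (\ref{U}) gives $U_r=O(v^{-1-b})$. Thus $\rho^2K_-=O(v^{-b})$ as well, and the curvature on $\Sigma$ is $O(\rho^{-2-3b/2})$. Along an outgoing ray the right side of (\ref{Xr}) is $O(v^{-2})$, so (\ref{ray}) gives $X_r=O(v^{-2/3+\epsilon})$ and $K_-=O(v^{-1+\epsilon})$. This completes the proof of (c).

We can now read off the behavior of the horizon. On $H$, $\kappa-D\psi=\frac12+O(v^{-1})$, so $\lambda\to\infty$ by (\ref{affine}). The same equation shows that $dv/ds=\lambda/D\lambda$ obeys $D(dv/ds)=1-(\kappa-D\psi)\,dv/ds$. Hence
\begin{equation}
dv/ds=2+O(v^{-1}),\qquad s=v/2+O(\ln v).
\end{equation}
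We have $\rho=he^{-f/2}$, $\tilde B=-f'\,dv/ds$ and $\tilde\theta=(2h'/h)\,dv/ds$. Together with $\tilde A=\tilde B+\tilde\theta$ and $\tilde\sigma^{ab}\tilde\sigma_{ab}=\frac16(\tilde A+2\tilde B)^2$, these give all of (\ref{main}) except the curvature. On $H$, $G_r\to1$ and the right side of (\ref{Xr}) is $O(v^{-1})$, so $X_r=O(v^{-1})$. Then (\ref{K}) shows that $\rho^2K_1-1$, $\rho^2K_2$ and $\rho^2K_\pm$ are $O(v^{-1})$, and (\ref{kretsch}) completes the proof of (d). By continuity the curvature is also unbounded in $M\setminus H$, all of which is visible from infinity.

Last, we ask how fast any string can pinch off. Consider an arbitrary $SO(3)$ symmetric vacuum horizon in five dimensions, and a generator on which $\theta\ge0$ for $\lambda\ge1$, as in HM. Now $\ell$ is the proper separation of neighboring generators along the string. Raychaudhuri's equation in the form given by GLP is
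\begin{equation}
\frac{d\tilde\theta}{ds}=\tilde\theta-\tfrac12\tilde A^2-\tilde B^2,\qquad \tilde\theta=\tilde A-\tilde B .
\label{Ray}
\end{equation}
Let $a=(\sqrt6-2)/4$, the positive root of $2a^2+2a=1/4$. Completing squares turns (\ref{Ray}) into
\begin{equation}
\frac{d\tilde\theta}{ds}=\frac{\sqrt6}2(\tilde A+2a)-\frac12(\tilde A+2a)^2-\left(\tilde B+\frac12\right)^2 .
\end{equation}
We drop the squares, integrate from $s=0$ and use $\tilde\theta\ge0$. With a subscript $1$ marking values at $\lambda=1$, the result is
\begin{equation}
\rho\ge\rho_1\,e^{-\theta_1/\sqrt6}\,\lambda^{-(\sqrt6-2)/4}.
\label{bound}
\end{equation}
No smaller exponent follows from these hypotheses, since $\tilde A=-2a$, $\tilde B=-1/2$ solves (\ref{Ray}) with $\tilde\theta>0$.

The method here is that of HM, whose displayed estimate gives a lower bound exponential in $\lambda$. They exclude power laws under the further assumption that $\Theta=\int_1^\lambda\theta\,d\lambda'$ stays bounded, which, as noted in \cite{Marolf}, is stronger than boundedness of the total area. To see what the weaker assumption gives, let $Y=\ln(\rho_1/\rho)$. Integrating (\ref{Ray}) and applying the Cauchy--Schwarz inequality to $\tilde A$ and $\tilde B$, we find
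\begin{equation}
2Y^2+(2Y+\Theta)^2\le(\Theta+\theta_1)\,s .
\label{trade}
\end{equation}
Thus if $\rho=O(\lambda^{-\gamma})$ with $\gamma>0$, the area element $e^\Theta$ grows at least as fast as a multiple of $\lambda^{6\gamma^2}$. If all generators are complete and the total area is bounded, monotone convergence shows that the limit of $e^\Theta$ is integrable over the initial cross section. A power law pinch off can then occur only on a set of generators of measure zero.

\section{Conclusions}

We have shown that the event horizon of a vacuum black string can pinch off in infinite affine parameter. In our solution $\tilde A$ and $\tilde B$ approach $-cs^{-p}$, as GLP proposed, with $p=1$ and $c=2/3$, and the horizon area stays bounded. (The coefficient of the tail of $\tilde\theta$ is $3c^2/2$ rather than the $c^2$ quoted in \cite{GLP}.) Up to small corrections, the curvature at the horizon is at all late times that of a static string, and yet the radius decreases to zero. In terms of the advanced time $t+x=(3v/2)^{2/3}$ we have $ds/d(t+x)\simeq1/(2\rho)$, which is the scaling of the surface gravity assumed in \cite{Marolf}.

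Why does the dimensional reduction argument of HM not apply? It relies on the boundedness of the scalar field on the horizon. This does hold for asymptotically flat four-dimensional black holes with compactly supported scalar data \cite{DR}. However, the flat metric (\ref{flat}) reduces to a Friedmann universe in which the scalar grows without bound. Flatness at infinity in five dimensions is therefore not enough to prevent a pinch off.

The limits of the result should be kept in mind. Our string thins everywhere at once and takes an infinite advanced time to do so. Distant observers see arbitrarily large curvature, but null infinity is complete, so the formulation of cosmic censorship in \cite{C99} is not violated. The initial data were determined from the horizon, and we have not shown that nearby data behave in the same way. Since the ratio of length to radius diverges, we expect perturbations that depend on $z$ to excite the Gregory--Laflamme instability eventually.

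For a circle of fixed asymptotic length, a proof of pinch off is still lacking, but (\ref{bound}) and (\ref{trade}) apply. On average, each e-fold decrease in radius takes at least $1/a\approx8.9$ e-folds of affine parameter. Suppose, as an exactly self-similar cascade would suggest, that each generation reduces the radius by a fixed factor in a bounded interval of $s$. Then $\int\theta\,d\lambda$ must diverge on the generators that follow the cascade to its end, and these cannot have a tail with $p>1/2$. Following the generators in simulations like those of \cite{LP,FFGA} would show which kind of pinch off the unstable string undergoes.

\begin{thebibliography}{99}
\bibitem{GL} R. Gregory and R. Laflamme, Phys. Rev. Lett. {\bf 70}, 2837 (1993).
\bibitem{Coll} S. C. Collingbourne, J. Math. Phys. {\bf 62}, 032502 (2021).
\bibitem{HM} G. T. Horowitz and K. Maeda, Phys. Rev. Lett. {\bf 87}, 131301 (2001).
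\bibitem{GLP} D. Garfinkle, L. Lehner and F. Pretorius, Phys. Rev. D {\bf 71}, 064009 (2005).
\bibitem{Sim} M. W. Choptuik, L. Lehner, I. Olabarrieta, R. Petryk, F. Pretorius and H. Villegas, Phys. Rev. D {\bf 68}, 044001 (2003).
\bibitem{Marolf} D. Marolf, Phys. Rev. D {\bf 71}, 127504 (2005).
\bibitem{LP} L. Lehner and F. Pretorius, Phys. Rev. Lett. {\bf 105}, 101102 (2010); arXiv:1106.5184.
\bibitem{FFGA} P. Figueras, T. Fran\c{c}a, C. Gu and T. Andrade, Phys. Rev. D {\bf 107}, 044028 (2023).
\bibitem{FKY} P. Figueras, \'A. D. Kov\'acs and S. Yao, arXiv:2606.05319; arXiv:2610.13612.
\bibitem{Jac} T. Jacobson, Phys. Rev. Lett. {\bf 83}, 2699 (1999).
\bibitem{HC} T. Harada and B. J. Carr, Phys. Rev. D {\bf 71}, 104010 (2005).
\bibitem{JP} R. A. Janik and R. Peschanski, Phys. Rev. D {\bf 73}, 045013 (2006).
\bibitem{AZ} X. An and X. Zhang, Ann. Henri Poincar\'e {\bf 19}, 619 (2018).
\bibitem{C86} D. Christodoulou, Commun. Math. Phys. {\bf 105}, 337 (1986).
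\bibitem{Rendall} A. D. Rendall, Proc. R. Soc. Lond. A {\bf 427}, 221 (1990).
\bibitem{C99} D. Christodoulou, Class. Quantum Grav. {\bf 16}, A23 (1999).
\bibitem{DR} M. Dafermos and I. Rodnianski, Invent. Math. {\bf 162}, 381 (2005).
\end{thebibliography}

\end{document}
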